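\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Isp}{I_{\rm sp}}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title{On the weights of spacing distributions\\ for decomposable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spacings of a system $H=H_1+H_2$ with two non-interacting parts can follow
the Wigner law. Mezzadri and Scotti, who showed this, asked for the weights of
all possible histograms and conjectured that the non-Poissonian ones are not
negligible. For parts with $n$ levels each, we determine the logarithm of these
weights to order $n\log n$. We prove that the local statistics of the $n^2$
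levels of $H$ obey a large deviation principle with speed $n\log n$, and we
identify the rate function: it is the smallest density of levels that remain
after one level has been set aside for each conditionally Poissonian cluster.
The rate vanishes exactly on Cox processes. Every law with level repulsion has
weight $n^{-n+o(n)}$, the smallest possible, and the same holds for the tensor
product of two Haar unitary matrices. Berry--Robnik statistics with regular
fraction $\rho$ have weight $n^{-(1-\rho)n+o(n)}$. The exponent for a depleted
first cell of the histogram is given by an elementary equation.
\end{abstract}

\section{Introduction}

When a classical system consists of two parts that do not interact, each part
keeps its own energy, and the motion is not ergodic. The usual spectral test for
quantum chaos associates Poisson spacings with regular motion~\cite{BT} and
Wigner spacings with chaotic motion~\cite{BGS}. It should therefore never
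declare such a \emph{decomposable} system chaotic. Mezzadri and
Scotti~\cite{MS} showed that it sometimes does. The levels of $H=H_1+H_2$ are
\begin{equation}
E_{ij}=a_i+b_j,\qquad i,j=1,\dots,n,
\end{equation}
and if the whole spectrum of $H_2$ fits inside each spacing of $H_1$ (a
``sandwich''), then $H$ inherits the spacing law of $H_2$, whatever it is. They
reduced the description of all decomposable spectra to a chain of linear
inequalities for the levels of the two parts. They left open the classification
of the weights of the resulting histograms, and expected the weight of the
non-Poissonian ones, Wigner-like ones included, not to be negligible.

Later work has dealt with two neighbouring questions. Tkocz, Smaczy\'nski,
Ku\'s, Zeitouni and \.Zyczkowski~\cite{TSKZZ} proved that the tensor product of
two large Haar unitary matrices has Poisson statistics in the limit (see
also~\cite{Tk}). This identifies the typical behaviour, but not the weight of
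the exceptions. Araujo et al.~\cite{ABBGKM} proved that the $E_{ij}$ can be
ordered in $n^{4n+o(n)}$ ways. This counts the solvable chains of inequalities,
but says nothing about their histograms. We know of no earlier determination of
the weight of a non-Poissonian spacing law.

Here we find the exponent $\alpha$ in the weight $n^{-(\alpha+o(1))n}$ of every
spacing law and, more generally, of every system of local statistics. The answer
has a simple meaning. To fix one level of one part within a mean spacing of $H$
costs a factor of about $1/n$, once relabellings are counted, and it gives
control over $n$ levels of $H$. We prove that there is no cheaper way to
suppress Poissonian fluctuations. In particular a Wigner histogram requires
$\alpha=1$, which is what the sandwich already costs. The theorem is stated at
the end of Section~2, proved in Sections~3--5 and evaluated in Section~6.

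Several ideas in the proof come from elsewhere. Large deviations for the
empirical field of a log-gas are due to Lebl\'e and Serfaty~\cite{LS}; there the
speed is the number of points, and the rate involves an entropy. Conditioning on
a small sample is the basis of the Kleitman--Winston method, used to count Sidon
sets in~\cite{KLRS}. Small conditionings also underlie the lower tail theory of
Kozma and Samotij~\cite{KS}; for lower tails at critical density see Kwan and
Pham~\cite{KP}. We also use the low complexity principle of Chatterjee and
Dembo~\cite{CD}, extrapolation from a sample in the spirit of Good and
Toulmin~\cite{GT}, and Mecke's way of recognizing a Poisson
process~\cite{Kal}.

\section{The weight of a spectrum}

We measure energy so that the $n^2$ levels occupy a length $n^2$, and we do not
unfold. In the \emph{Floquet ensemble} the $a_i$ and $b_j$ are independent and
uniform on the circle $\mathbb R/n^2\mathbb Z$. In the \emph{Hamiltonian
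ensemble}, which corresponds to the setting of~\cite{MS}, they are distributed
according to normalized Lebesgue measure on
\begin{equation}\label{band}
a_i\ge0,\qquad b_j\ge0,\qquad \max_i a_i+\max_j b_j\le n^2 .
\end{equation}
This is the Floquet ensemble conditioned on an event of probability
$\binom{2n}{n}^{-1}\ge4^{-n}$. It is therefore enough to prove upper bounds in
the Floquet ensemble, and lower bounds with Floquet configurations that
satisfy~\eqref{band}.

Extend the spectrum $\{E_{ij}\}$, with multiplicities, periodically to
$\mathbb R$. Let $\mu_n$ be the empirical distribution of its $n^2$ spacings.
Let $P_n$ be the \emph{empirical field}, that is, the law of the spectrum seen
from a uniformly chosen origin. It lies in the space $\mathcal S$ of laws of
stationary point processes $\Phi$ on $\mathbb R$ with intensity at most one;
multiple points are allowed. We write $\Phi(f)$ for the sum of $f$ over the
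points, and call $f$ a test function if it is nonnegative, Lipschitz and
compactly supported. With the weak topology $\mathcal S$ is compact and
metrizable, and its topology is generated by the Laplace functionals
$\cL_P(f)=\int e^{-\Phi(f)}dP$ of test functions~\cite{Kal}. We shall often use
the following bound, which follows from $|e^{-y}-e^{-z}|\le|y-z|$ for
$y,z\geq0$:
\begin{equation}\label{stab}
\begin{gathered}
\text{moving every }E_{ij}\text{ by at most }\delta\le1,
\text{ or adding or deleting }\delta n^2\text{ of them,}\\
\text{changes }\cL_{P_n}(f)\text{ by }O_f(\delta).
\end{gathered}
\end{equation}

We now define the rate function. A \emph{cluster} $C$ is a nonempty finite
configuration in $[0,\ell]$, and $|C|$ is its number of points. A \emph{model}
on $[0,\ell]$ is a random pair $(\Xi,\nu)$, where $\Xi$ is a finite
configuration and $\nu$ is a finite measure on clusters, of total mass
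$\|\nu\|$. Given the pair, draw a Poisson process of clusters with intensity
$\nu$ and superpose all of them on $\Xi$. The resulting point process has
Laplace functional
\begin{equation}\label{model}
\EE\exp\Big(-\Xi(f)-\int(1-e^{-C(f)})\,\nu(dC)\Big).
\end{equation}
The \emph{mean} and the \emph{cost} of the model are
\[
\text{mean}=\EE\Big[|\Xi|+\int|C|\,\nu(dC)\Big],\qquad
\text{cost}=\text{mean}-\EE\|\nu\| .
\]
Thus every point is paid for, except one in each Poissonian cluster. Let
$J_\ell(P)$ be the infimum of the costs of the models that reproduce $P$ on
$(0,\ell)$. Deleting points never increases the cost, so we may assume that
there are none at $0$ or $\ell$. We put
\begin{equation}\label{rate}
I(P)=\sup_{\ell>0}\frac{J_\ell(P)}{\ell}
=\lim_{\ell\to\infty}\frac{J_\ell(P)}{\ell}.
\end{equation}
The two expressions agree because $J_{\ell+\ell'}\ge J_\ell+J_{\ell'}$, as one
sees by restricting a model to two adjacent intervals. The model $(\Phi,0)$ shows
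that $0\le I\le1$.

The pairs with $|\Xi|+\int|C|\,d\nu\le K$ form a weakly compact set. Models of
bounded mean are therefore tight. Along a convergent subsequence~\eqref{model}
converges for continuous $f\geq0$, while mean and cost can only drop in the
limit, by Fatou's lemma. Hence
\begin{equation}\label{closed}
\text{the laws generated by models with mean}\le K\text{ and cost}\le c
\text{ form a compact set.}
\end{equation}
It follows that $J_\ell$ is attained, and that $J_\ell$ and $I$ are lower
semicontinuous. We can now state the main result.

\medskip\noindent\textbf{Theorem.} \emph{In both ensembles $P_n$ satisfies the
large deviation principle on $\mathcal S$ with speed $n\log n$ and rate
function $I$. That is, for every closed set $\mathcal A$ and every open set
$\mathcal O$,}
\begin{equation}\label{ldp}
\limsup_{n\to\infty}\frac{\log\PP(P_n\in\mathcal A)}{n\log n}
\le-\inf_{\mathcal A}I,\qquad
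\liminf_{n\to\infty}\frac{\log\PP(P_n\in\mathcal O)}{n\log n}
\ge-\inf_{\mathcal O}I .
\end{equation}

\section{Conditions on the levels of the first part}

In this section and the next, the levels are independent and uniform on the grid
$G=\frac1k\mathbb Z/n^2\mathbb Z$, which has $N=kn^2$ points. The integer $k$
and the number $\eps\in(0,1)$ are fixed, and $L=\lceil1/\eps\rceil$. Our aim is
to group the levels of $H_1$ into small blocks so that no difference occurs
often between distinct blocks.

For $D\subset G$, join two labels $l,l'$ when $a_l-a_{l'}\in\pm D$. Start from
$D_0=\emptyset$, and obtain $D_{q+1}$ from $D_q$ by adding a difference that
lowers the number of connected components as much as possible. Call the graphs
$\Gamma_q$ and their numbers of components $c_q$. By submodularity of the rank
of a graph, the decrease produced by a given difference can only diminish as $D$
grows. So the numbers $c_q-c_{q+1}$ are nonincreasing, and after $q\geq1$ steps
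no difference lowers $c_q$ by more than $n/q$. Consequently, for each $d\in G$,
\begin{equation}\label{greedy}
\text{at most }2n/q\text{ components of }\Gamma_q
\text{ are linked to another one by a difference }\pm d .
\end{equation}

Put $q_0=1$ and $q_{h+1}=\lceil2\eps^{-1}(2Lq_h)^L\log^2n\rceil$, so that
$q_L=(\log n)^{O(1)}$. Among the pairs $(q_h,q_{h+1})$ with $h<L$ there is one,
say $(q,q')$, with $c_q-c_{q'}\le\eps n$. From the components of $\Gamma_q$
discard those with more than $L$ labels, which number at most $\eps n$. Discard
also those that are not components of $\Gamma_{q'}$, which number at most
$2\eps n$. In each remaining component choose a root level, and call the
multiset of levels, measured from the root, its \emph{shape}. Following a
spanning tree from the root shows that there are at most $(2Lq)^L$ shapes.
Discard finally the components whose shape occurs fewer than
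$\eps n/(2Lq)^L$ times; these number at most $\eps n$.

The survivors are the \emph{blocks} $\cB_1,\dots,\cB_m$, with roots
$\rho_1,\dots,\rho_m$ and $m=m(a)$. A \emph{type} $\tau$ is the set of all
blocks with a given shape $S_\tau\ni0$. There are $(\log n)^{O(1)}$ types, and
each has $|\tau|\ge2n\log^2n/q'$. Applying~\eqref{greedy} to $\Gamma_{q'}$ gives
\begin{equation}\label{sparse}
\#\{i\in\tau:\ \rho_i+d=a_l\text{ for some }l\notin\cB_i\}
\le\frac{|\tau|}{\log^2n}\qquad\text{for all }\tau\text{ and }d\in G.
\end{equation}

It is improbable to have few blocks. We have $c_q\le m+4\eps n$. Hence, if
$j=\lceil n-m-4\eps n\rceil$ is positive, $\Gamma_q$ contains a forest with $j$
edges. For a fixed forest and a fixed set $D$ of at most $q_L$ differences, this
has probability at most $(2q_L/N)^j$. Summing over $D$ and over forests gives at
most $N^{q_L}(n^{2j}/j!)(2q_L/N)^j\le n^{-j+o(n)}$, because $n^j/j!\le e^n$. We
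conclude that, uniformly in $m$,
\begin{equation}\label{costa}
\PP\big(m(a)=m\big)\le n^{-(n-m)+4\eps n+o(n)} .
\end{equation}

\section{Connection between weight and Poissonian clusters}

We now prove the upper bound in~\eqref{ldp}. Fix an integer $\ell$, and let
$W=[0,\ell)\cap\frac1k\mathbb Z$, which has $w=k\ell$ points. For $x\in G$ let
$\Phi_x$ be the configuration of the points $E_{ij}-x$ that lie in $W$. The main
step is the following statement.

\medskip\noindent\emph{Let $\mathcal E_n\subset G^n\times G^n$ have probability
at least $n^{-\alpha n}$, along a sequence of values of $n$. Then there are
probability measures on $\mathcal E_n$, and models on $W$ with mean $\ell$ and
cost at most $\ell(\alpha+5\eps+o(1))$, with the following property. For every
fixed $f\ge0$ on $W$, the Laplace functional of the model differs by $o(1)$ from
the expectation of $e^{-\Phi_x(f)}$, with $x$ uniform on $G$.}

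\medskip
For some $m$ the event $\mathcal E_n\cap\{m(a)=m\}$ has probability at least
$n^{-\alpha n}/(n+1)$. By~\eqref{costa} there is then an $a$ with $m(a)=m$ and
\begin{equation}\label{gamma}
\PP(\mathcal E_n\mid a)\ge n^{-\gamma n},\qquad
\gamma=\alpha-1+\frac mn+4\eps+o(1).
\end{equation}
Fix this $a$ and its blocks. Let $\QQ$ be the law of $b$ given $a$ and
$\mathcal E_n$. Its density with respect to the uniform law is at most
$n^{\gamma n}$.

\medskip\noindent\emph{Extrapolation from a sample.}
Let $0<p<1$ and $\phi_1,\dots,\phi_n\ge0$, and let $\sigma_j$ be independent
Bernoulli$(p)$ variables. We need a function $\hat V$ of the products
$\sigma_j\phi_j$ such that
\begin{equation}\label{est}
|\hat V|\le M(p),\qquad\Big|\EE\hat V-e^{-\sum_j\phi_j}\Big|\le p,
\end{equation}
where $M(p)\ge1$ depends on $p$ alone. Put $y_0=\log(2/p)$. Replacing each
$\phi_j$ by $\min(\phi_j,y_0)$ changes $e^{-\sum\phi_j}$ by at most $p/2$. The
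functions $e^{-sy}$ with $0<s\le p/y_0$ span a dense subspace of
$C_0[0,\infty)$. Indeed, a finite signed measure that annihilates them has a
Laplace transform vanishing on an interval, and so is zero. Choose a finite sum
$\sum_hc_he^{-s_hy}$ of such functions within $p/2$ of $e^{-y}$, and set
\[
\hat V=\sum_hc_h\prod_j
\Big(1-\frac{1-e^{-s_h\min(\sigma_j\phi_j,\,y_0)}}{p}\Big).
\]
Each factor lies in $[0,1]$ and has expectation $e^{-s_h\min(\phi_j,y_0)}$.
This proves~\eqref{est}.

Let $p=p_n$ tend to zero so slowly that $M(p)/p\le(\log n)^{1/4}$, and put
$R=\lceil p^{-1/2}\rceil$. Then $R\to\infty$, $Rp\to0$ and $R=o(\log n)$. In
each of $R$ rounds, select each label $j$ independently with probability $p$ and
reveal the selected levels $b_j$. Let $\cF_r$ be the information obtained in the
first $r$ rounds. From now on $\QQ$ includes the random selections, and $\EE$
also averages over an independent uniform $x\in G$. Conditional expectations are
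taken at fixed $x$.

\medskip\noindent\emph{The model.}
Let $X_\tau(u)$ be the configuration of the points $c+b_j-u$, $c\in S_\tau$,
that lie in $W$. A block $i\in\tau$ contributes $X_\tau(x-\rho_i)$ to $\Phi_x$.
At most $Lwn$ values of $u$ have $X_\tau(u)\ne\emptyset$. With
$\kappa=1/\log n$, define
\[
H^r_\tau=\big\{u:\ \QQ(X_\tau(u)\ne\emptyset\mid\cF_{r'})>\kappa
\text{ for some }r'\le r\big\},\qquad
|H^r_\tau|\le\frac{(R+1)Lwn}{\kappa}.
\]
Call $i\in\tau$ \emph{light} at $x$ if $x-\rho_i\notin H_\tau^r$. Let $\Psi^r$
be the counting measure on clusters that lists the nonempty contributions of the
light blocks. Let $\Theta^r$ be the superposition of these clusters, and put
\[
\Xi^r=\Phi_x-\Theta^r,\qquad
\nu^r=\EE[\Psi^r\mid\cF_r],\qquad
\tilde\nu^r=\EE[\Psi^r\mid\cF_{r+1}] .
\]
Our model will be $(\Xi^r,\nu^r)$ for a suitable $r$. Its mean is
$\EE|\Phi_x|=\ell$, and its cost is $\ell-\EE\|\Psi^r\|$.

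To bound the cost, let $H=\bigcup_\tau(H_\tau^r+W)$, so that
$|H|\le n^{1+o(1)}$. Call $j$ \emph{good} if $b_j\notin H$ and
$b_j-b_{j'}\notin W-W$ for all $j'<j$. For a fixed set $H$ and uniform $b$, the
probability that at least $y$ labels are not good is at most
\[
2^n\big((|H|+2wn)/N\big)^y\le n^{-y+o(n)}.
\]
With probability $1-o(1)$ at most $2Rpn$ levels are revealed. In that case the
revealed data, which determine $H$, take at most $2^{Rn}N^{2Rpn}=n^{o(n)}$
values. A union bound over these values, together with the bound on the density
of $\QQ$, shows that with $\QQ$-probability $1-o(1)$ at least
$(1-\gamma-\eps)n$ labels are good.

For good $j$ the sets $b_j-W$ are disjoint and avoid every $H^r_\tau$. On them
$X_\tau(u)\ne\emptyset$, because $0\in S_\tau$. Use $yz\ge y+z-1$ for
$y,z\in[0,1]$, and then~\eqref{gamma}, to get
\begin{equation}\label{cost}
\EE\|\Psi^r\|\ge\ell\,\frac mn\,\frac{\EE\,\#\{\text{good }j\}}{n}
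\ge\ell\Big(\frac mn-\gamma-\eps-o(1)\Big)=\ell\,(1-\alpha-5\eps-o(1)).
\end{equation}
This is the required bound on the cost, and it holds for every $r\le R$.

\medskip\noindent\emph{The choice of the round.}
The sets $H^r_\tau$ increase with $r$, so $\Psi^{r+1}\le\Psi^r$ and
$\nu^{r+1}\le\tilde\nu^r$. The numbers
$\delta_r=\EE\|\Psi^r\|-\EE\|\Psi^{r+1}\|\ge0$ have sum at most $\ell$. Put
\[
e_r=\sum_C\EE\log(1+\nu^r(C))\in[0,\ell],\qquad
z_r(C)=\frac{\tilde\nu^r(C)-\nu^r(C)}{1+\nu^r(C)} .
\]
Since $\EE z_r(C)=0$, we have $e_{r+1}\le e_r-\lambda_r$, where
$\lambda_r=\sum_C\EE[z_r(C)-\log(1+z_r(C))]\ge0$. Hence some $r<R$ has
$\delta_r+\lambda_r\le2\ell/R=o(1)$. Fix this $r$, and drop the superscript $r$
from $\Psi,\Theta,\Xi,\nu,\tilde\nu$.

We have $z-\log(1+z)\ge\frac14\min(z^2,|z|)$ for $z>-1$, so $\EE|z_r(C)|\to0$
for each $C$. There are finitely many clusters of each size. Those larger than
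$K'$ have expected mass at most $\ell/K'$ under both $\nu$ and $\tilde\nu$.
Therefore, for fixed $K$ and every bounded function $h$ of a cluster,
\begin{equation}\label{steady}
\EE\big[\one\{\|\nu\|\le K\}\,|\tilde\nu(h)-\nu(h)|\big]\to0 .
\end{equation}

\medskip\noindent\emph{Decoupling one block from the others.}
Fix $f\ge0$, extended by zero outside $W$, and fix $\theta\in(0,1]$. Put
\[
V=e^{-\theta\Theta(f)-\Xi(f)},\qquad
h(C)=C(f)e^{-\theta C(f)},\qquad h(\emptyset)=0,
\]
so that $0\le h\le1/\theta$. Let $g(x)\in[0,1]$ be any $\cF_r$-measurable
weight. We claim that
\begin{equation}\label{mecke}
\EE[g\,\Theta(f)\,V]=\EE[g\,\tilde\nu(h)\,V]+o(1).
\end{equation}

Let $V_i(x)$ be $V$ with the contribution of the block $i$ removed. Explicitly,
\[
V_i(x)=e^{-\sum_j\phi_{i,x}(b_j)},\qquad
\phi_{i,x}(v)=\sum_{l\notin\cB_i}\omega_l(x)\,f(a_l+v-x),
\]
where $\omega_l(x)=\theta$ if $l$ belongs to a block that is light at $x$, and
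$\omega_l(x)=1$ otherwise. The functions $\phi_{i,x}$ are $\cF_r$-measurable.
With
\[
\zeta_\tau(u)=h(X_\tau(u))\,\one\{u\notin H^r_\tau\},\qquad
T_\tau(u)=\frac1{|\tau|}\sum_{i\in\tau}g(u+\rho_i)V_i(u+\rho_i),
\]
the left side of~\eqref{mecke} is exactly
\begin{equation}\label{lhs}
\frac1N\sum_\tau|\tau|\sum_{u\in G}\EE\big[\zeta_\tau(u)T_\tau(u)\big].
\end{equation}

Define $\hat T_\tau(u)$ by replacing each $V_i$ in $T_\tau(u)$ by its
estimator~\eqref{est}, formed with the selections $\sigma_j$ of round $r+1$. It
is $\cF_{r+1}$-measurable. Condition on $b$ and $\cF_r$. The term with index $i$
depends on $\sigma_j$ only if $\rho_i+d=a_l$ for some $l\notin\cB_i$ and some
$d\in u-b_j+W$. By~\eqref{sparse}, each $\sigma_j$ therefore enters at most
$\Delta=w|\tau|/\log^2n$ terms.

Finner's inequality~\cite{Fin,GLSS} states that if $Y_i\ge0$ are functions of
independent variables, each of which enters at most $\Delta$ of them, then
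$\EE\prod_iY_i\le\prod_i(\EE Y_i^\Delta)^{1/\Delta}$. Apply it to the
exponentials of the terms, and use Hoeffding's lemma and Markov's inequality.
The probability that $\hat T_\tau(u)$ differs from its conditional mean by more
than $p$ is then at most
\[
2\exp\Big(-\frac{p^2|\tau|}{2M(p)^2\Delta}\Big)
\le2\exp\Big(-\frac{(\log n)^{3/2}}{2w}\Big).
\]
That mean is within $p$ of $T_\tau(u)$. Truncate $\hat T$ to $[0,1]$. A union
bound then gives $\EE\max_{\tau,u}|T_\tau(u)-\hat T_\tau(u)|\to0$.

Let $\tilde\zeta_\tau(u)=\EE[\zeta_\tau(u)\mid\cF_{r+1}]$. Then
$\EE[(\zeta_\tau(u)-\tilde\zeta_\tau(u))\hat T_\tau(u)]=0$. Both
$\sum_u\zeta_\tau(u)$ and $\sum_u\tilde\zeta_\tau(u)$ are at most $Lwn/\theta$,
and $\sum_\tau|\tau|\le n$. So replacing $\zeta$ by $\tilde\zeta$
in~\eqref{lhs} causes an error $o(1)$.

It remains to replace $V_i$ by $V$. For $i\in\tau$ put
\[
\pi_i=\QQ\big(X_\tau(x-\rho_i)\ne\emptyset\mid\cF_{r+1}\big)\,
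\one\{x-\rho_i\notin H^r_\tau\}.
\]
We have $\tilde\zeta_\tau(x-\rho_i)\le\pi_i/\theta$, and $V_i=V$ unless the
block contributes to $\Phi_x$. Moreover $\pi_i\le\kappa$ unless
$x-\rho_i\in H^{r+1}_\tau$. The error is thus at most
\[
\theta^{-1}\,\EE\sum_i\pi_i^2\le\theta^{-1}(\kappa\ell+\delta_r)=o(1).
\]
Since the sum of $\tilde\zeta_\tau(x-\rho_i)$ over all blocks is $\tilde\nu(h)$,
this proves~\eqref{mecke}.

\medskip\noindent\emph{Identification of the law.}
Let $\psi(\theta)=\int(1-e^{-\theta C(f)})\,\nu(dC)$, so that
$\psi'(\theta)=\nu(h)$. Put
\[
g_\theta=\one\{\|\nu\|\le K\}\,e^{\psi(\theta)-\psi(1)},\qquad
F(\theta)=\EE\big[g_\theta\,e^{-\theta\Theta(f)-\Xi(f)}\big].
\]
Then $F'(\theta)=\EE[g_\theta(\nu(h)-\Theta(f))V]$. This is bounded by
$2\ell\max f$, and for each $\theta\in(0,1]$ it tends to zero
by~\eqref{steady} and~\eqref{mecke}. Hence $F(1)-F(0)\to0$. Up to errors of at
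most $\QQ(\|\nu\|>K)\le\ell/K$, the number $F(1)$ is $\EE e^{-\Phi_x(f)}$ and
$F(0)$ is the Laplace functional~\eqref{model} of the model. Letting
$K\to\infty$ proves the statement made at the beginning of this section.

\medskip\noindent\emph{Removal of the grid.}
Return to continuous levels, and let $P\in\mathcal S$. Suppose that every
neighbourhood of $P$ contains $P_n$ with probability at least $n^{-\alpha n}$
for infinitely many $n$. Along a subsequence there are then events of at least
this probability on which $P_n\to P$ uniformly. Round the levels down to $G$,
and let $\mathcal E_n$ be the images of these events. Let $f$ be a test function
supported in $(0,\ell)$. By~\eqref{stab}, the models just constructed have
Laplace functional $\cL_P(f)+O_f(1/k)+o(1)$. Use~\eqref{closed} first as
$n\to\infty$, and then as $k\to\infty$ and $\eps\to0$. This gives
$J_\ell(P)\le\alpha\ell$ for every integer $\ell$, and so $I(P)\le\alpha$.

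Thus, whenever $\alpha<I(P)$, some neighbourhood of $P$ has probability less
than $n^{-\alpha n}$ for all large $n$. Since $\mathcal S$ is compact, the upper
bound in~\eqref{ldp} follows.

\section{The partial sandwich}

We turn to the lower bound. Fix $P\in\mathcal S$, finitely many test functions
$f$, and a small $\eps>0$. The constants in $O(\eps)$ depend only on these
functions. For a nonrandom model on $[0,\Lambda]$, let $\bar\cL(f)$ be the
average of its Laplace functional at $f(\cdot-x)$ over $x\in[0,\Lambda]$.

Take an integer $\ell\ge1/\eps$ and an optimal model for $P$ on $(0,\ell)$. Its
cost is at most $\ell I(P)$. Place $q$ independent samples of $(\Xi,\nu)$ side by
side. By the law of large numbers, for large $q$ some realization has cost at
most $q\ell(I(P)+\eps)$, mean at most $q\ell(1+\eps)$, and
$\bar\cL(f)=\cL_P(f)+O(\eps)$. Drop the very large clusters and round the
positions, so that $\nu$ has finite support. Append an empty interval of
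relative length $O(\eps)$. Then add to $\nu$ a multiple of the one-point cluster
at $0$, which costs nothing, to make the mean equal to the length. We obtain a
nonrandom model on $[0,\Lambda]$, with $\Lambda\geq1/\eps$ an integer and all
points in $[0,\Lambda-1]$, such that
\begin{equation}\label{cell}
\nu=\sum_h\nu_h\delta_{C_h},\qquad\text{mean}=\Lambda,\qquad
\|\nu\|\ge\Lambda(1-I(P)-\eps),\qquad\bar\cL(f)=\cL_P(f)+O(\eps).
\end{equation}

Divide the energy axis into cells of length $\Lambda$, numbered from $0$. Put
$t=\lfloor n/\Lambda\rfloor$, $t_1=\lfloor\eps t\rfloor$ and $t_2=t-t_1$. For
the second part take
\[
b_j=\Lambda y_j,\qquad y_j=j+nU_j,\qquad j=0,\dots,n-1,
\]
with arbitrary integers $0\le U_j<t_1$. For the first part, put a copy of $\Xi$
in each of the cells $0,n,\dots,(t_2-1)n$. For each $h$, put
$\lfloor\nu_ht_2\rfloor$ copies of $C_h$ in cells drawn independently and
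uniformly from $\{0,\dots,nt_2-1\}$. The number of random cells is
\[
m=\sum_h\lfloor\nu_ht_2\rfloor\ge n(1-I(P)-2\eps)-O(1).
\]
There remain $\eps n+O(1)$ levels of the first part. Put one of them at the left
end of each of the cells $1,2,\dots$. By~\eqref{stab} these extra levels affect
$\cL_{P_n}(f)$ only by $O(\eps)$.

Consider a cell $c$ with $nt_1\le c<nt_2$. The $n$ numbers $c-y_j$ are distinct,
they lie in $[0,nt_2)$, and exactly one of them is a multiple of $n$. Apart from
the extra levels, the spectrum of $H$ in this cell therefore consists of one
copy of $\Xi$ and of independent numbers of copies of the $C_h$. These numbers
are binomial with parameters $\lfloor\nu_ht_2\rfloor$ and $1/t_2$, and so tend
to Poisson variables with means $\nu_h$. Such cells fill a fraction
$1-2\eps-o(1)$ of the circle. By~\eqref{cell} the expectation of $\cL_{P_n}(f)$
is $\cL_P(f)+O(\eps)$.

Changing one random cell changes $\cL_{P_n}(f)$ by $O(1/n)$, so by the
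Efron--Stein inequality its variance is $O(1/n)$. With probability bounded away
from zero, the $m\le n$ random cells are distinct and avoid the $O(n)$ cells
already used. For each $(U_j)$ there are hence at least $c_0(nt_2)^m/m!$ sets of
occupied cells, with $c_0>0$, for which
$\cL_{P_n}(f)=\cL_P(f)+O(\eps)$. This remains true if every level is moved to
the right by at most $\eps$. All these configurations satisfy~\eqref{band}.

We now add up their volumes. The second part has $t_1^n$ choices of $(U_j)$ and
$n!$ labellings. In the first part each cell holds a bounded number of levels,
so the labels can be distributed among the occupied cells in $n!\,e^{-O(n)}$
ways. Different choices give disjoint boxes of side $\eps$. The total
probability is at least
\begin{equation}
\Big[t_1^n\,n!\Big(\frac{\eps}{n^2}\Big)^n\Big]
\Big[\frac{(nt_2)^m}{m!}\,n!\Big(\frac{\eps}{n^2}\Big)^n\Big]e^{-O(n)}
\ge n^{m-n}e^{-O(n)}\ge n^{-(I(P)+2\eps)n}e^{-O(n)} .
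\end{equation}
Since $\eps$ is arbitrary, this proves the lower bound in~\eqref{ldp} and
completes the proof of the theorem.

\section{The classification of histograms}

Let $\mathcal M$ be the weakly compact set of probability laws on $[0,\infty)$
with mean at most one. The spacing law $\mu_P\in\mathcal M$ of
$P\in\mathcal S$ is defined by
\begin{equation}\label{gap}
P\big(\Phi(0,s)>0\big)=\int\min(y,s)\,\mu_P(dy),\qquad s>0 .
\end{equation}
For $P=P_n$ this holds with $\mu_P=\mu_n$. The right side determines $\mu_P$.
The left side is continuous on $\mathcal S$, since a stationary process has no
fixed points. Section~5 shows that every $P$ is a limit of empirical fields. By
compactness, $\mu_P$ therefore exists and depends continuously on $P$.

Every $\mu\in\mathcal M$ occurs. If its mean is $\bar\mu$, take the stationary
renewal process with spacing law $\mu$ with probability $\bar\mu$, and the empty
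configuration otherwise. The contraction principle~\cite{DZ} now answers the
question of~\cite{MS}.

\medskip\noindent\emph{In both ensembles $\mu_n$ satisfies the large deviation
principle on $\mathcal M$ with speed $n\log n$ and rate function}
\begin{equation}\label{isp}
\Isp(\mu)=\min\{I(P):\mu_P=\mu\}\in[0,1].
\end{equation}

We say that $\mu$ has weight $n^{-(\Isp(\mu)+o(1))n}$, and similarly for $P$.
Here $o(1)$ refers to the limit $n\to\infty$, followed by the shrinking of a
neighbourhood to the law in question. We now evaluate the rate in the main
cases.

\medskip\noindent\emph{The laws of largest weight.}
A model has zero cost exactly when $\Xi$ is empty and $\nu$ charges only single
points. It then generates a Cox process, that is, a Poisson process with random
intensity measure. The minimum $J_\ell$ is attained, and weak limits of Cox
processes are Cox~\cite{Kal}. Hence \emph{$I(P)=0$ if and only if $P$ is a Cox
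process}, and $\Isp$ vanishes exactly on their spacing laws.

Rate zero does not mean typical. In the Floquet ensemble,
\[
\EE\cL_{P_n}(f)=\EE\Big(1-n^{-2}\int_0^{n^2}
\big(1-e^{-\sum_if(a_i+y)}\big)dy\Big)^n\longrightarrow
\exp\Big(-\int(1-e^{-f})\Big),
\]
with $f$ extended periodically on the left. This is because the expected number
of pairs of levels $a_i$ at bounded distance is $O(1)$. Changing one level
changes $\cL_{P_n}(f)$ by $O(1/n)$. By the bounded differences inequality, every
closed set of laws that omits the Poisson law has Floquet probability at most
$e^{-cn}$, for some $c>0$ and all large $n$.

\medskip\noindent\emph{Level repulsion.}
For $0<s<1$ and $0\le\alpha\le1$ put
\begin{equation}
G_s(\alpha)=\frac1s\Big[1-(1-\alpha s)
\exp\Big(-\frac{s(1-\alpha)}{1-\alpha s}\Big)\Big].
\end{equation}
Let $I(P)\le\alpha$. Take an optimal model on $(0,s)$, and let $v$ be the
probability that $\Xi\ne\emptyset$. Then $v\le\alpha s$ and
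$\EE\|\nu\|\le s-v$. By Jensen's inequality, the probability that $(0,s)$ is
empty is at least $(1-v)\exp(-(s-v)/(1-v))$. Differentiation shows that this
expression is strictly decreasing for $0\le v\le s$. So $G_s$ increases strictly
from $(1-e^{-s})/s$ to $1$, and by~\eqref{gap}
\begin{equation}\label{cellbound}
\mu_P[s,\infty)\le\frac1s\int\min(y,s)\,\mu_P(dy)\le G_s(\alpha).
\end{equation}
Expanding the second inequality for small $s$ gives
\[
\int_0^s\mu_P[0,y]\,dy\ge s\,(1-G_s(\alpha))
=\tfrac12(1-\alpha)^2s^2+O(s^3).
\]
Therefore
\begin{equation}\label{rep}
\Isp(\mu)\ge1-\Big(\limsup_{s\to0}\frac{\mu[0,s]}{s}\Big)^{1/2}.
\end{equation}
We conclude that \emph{every $\mu\in\mathcal M$ with $\mu[0,s]=o(s)$ has weight
$n^{-n+o(n)}$}. This includes the Wigner surmise and the GOE, GUE and GSE
spacing laws.

\medskip\noindent\emph{The first cell of the histogram.}
Let $0<s<1$ and $0\le q<1$. Put $\alpha=0$ if $q\le(1-e^{-s})/s$. Otherwise let
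$\alpha\in(0,1)$ be the solution of $G_s(\alpha)=q$. Then
\begin{equation}\label{first}
\PP\big(\text{a fraction at least }q\text{ of the spacings is}\ge s\big)
=n^{-(\alpha+o(1))n}.
\end{equation}
The upper bound follows from~\eqref{cellbound}, since the event is closed. For
the lower bound take $\alpha'\in(\alpha,1)$, and then $s'\in(s,1)$ with
$G_{s'}(\alpha')>q$. Consider a uniformly shifted lattice of step $s'$.
Independently at each site put one point with probability $\alpha's'$, and
otherwise a Poisson number of points with mean $s'(1-\alpha')/(1-\alpha's')$.
This process has intensity one and $I\le\alpha'$. Its spacing law lies in the
open set $\{\mu(s,\infty)>q\}$, since $\mu(s,\infty)=G_{s'}(\alpha')$. Letting
$\alpha'\downarrow\alpha$ proves~\eqref{first}.

\medskip\noindent\emph{Intermediate statistics.}
Let $P$ have intensity one, and let $\Sigma^2(\ell)$ be the variance of
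$\Phi(0,\ell)$. Conditioning on an optimal model gives
$\Sigma^2(\ell)\ge\EE\int|C|^2d\nu\ge\EE\|\nu\|=\ell-J_\ell(P)$. Hence
\begin{equation}
I(P)\ge1-\inf_{\ell>0}\frac{\Sigma^2(\ell)}{\ell}.
\end{equation}
The Berry--Robnik process~\cite{BR} superposes a Poisson process of intensity
$\rho$ and an independent random matrix process of intensity $1-\rho$. The
latter has number variance $o(\ell)$, so $I\ge1-\rho$. Taking the latter as
$\Xi$ gives the opposite inequality. Thus \emph{the Berry--Robnik process has
weight $n^{-(1-\rho)n+o(n)}$}.

Clusters cannot be omitted from~\eqref{rate}. Double each point of a Poisson
process of intensity $1/2$. In any model of this process all clusters have even
multiplicities, so at least half of the points are paid for, and $I=1/2$. Models
whose clusters are single points would give $1$.

\medskip\noindent\emph{Chaotic parts.}
Finally, let the two parts be independent, each drawn from the circular
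$\beta$-ensemble with fixed $\beta>0$. The case $\beta=2$ is the tensor product
of Haar unitary matrices studied in~\cite{TSKZZ}. Each part has density
$\mathcal V^\beta/Z$ with respect to the uniform law, where $\mathcal V$ is the
modulus of the Vandermonde determinant of the eigenvalues and~\cite{For}
\[
Z=\Gamma(1+\beta n/2)/\Gamma(1+\beta/2)^n=n^{\beta n/2}e^{O(n)}.
\]
By Hadamard's inequality $\mathcal V\le n^{n/2}$. The density is thus at most
$e^{O(n)}$, and all our upper bounds at speed $n\log n$ remain valid.

For a lower bound, let $y\in[0,(1-\eps)n]^n$. Consider the levels
$y_j+n\pi(j)$, where $\pi$ is a uniformly random bijection from the labels to
$\{0,\dots,n-1\}$. For $|u|\le1-\eps$ we have
\[
\prod_{r=1}^{n-1}\big|1-e^{2\pi i(r+u)/n}\big|
=\frac{\sin\pi u}{\sin(\pi u/n)}\ge n(1-|u|)\ge\eps n .
\]
The difference of two values of $\pi$ is uniform on the nonzero residues modulo
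$n$. So the average of $\log\mathcal V$ is at least $\frac n2\log(\eps n)$. By
Jensen's inequality, the probability that the levels of a part have this form
with $y$ in a set $Y$ is at least $n^{-n}\operatorname{vol}(Y)e^{-O(n)}$.

For the first part take $Y=[0,\eps]^n$. For the second, fix a periodic
configuration of mean spacing one whose empirical field is close to a given $P$;
Section~5 provides one. Keep its points in $[0,(1-2\eps)n]$, and complete them
to $n$ points by adding $0,1,2,\dots$. Let $Y$ consist of all labellings of
these points, each point being moved to the right by at most $\eps$. A unit
interval holds boundedly many points, so
$\operatorname{vol}(Y)\ge n!\,e^{-O(n)}$. Up to shifts of at most $2\eps$, the
spectrum of the product is this set of $n$ points repeated with period $n$.
By~\eqref{stab}, every neighbourhood of $P$ has probability at least
$n^{-n}e^{-O(n)}$. Together with~\eqref{rep}, this shows that \emph{for two
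circular $\beta$-ensembles too, every spacing law with $\mu[0,s]=o(s)$ has
weight $n^{-n+o(n)}$}.

\section{Conclusions}

Decomposable systems realize every spacing law, and~\eqref{isp} gives the
exponent of the weight of each one. The expectation of~\cite{MS} fails for
Wigner histograms, whose weight is $n^{-n+o(n)}$; on this scale no histogram is
rarer. On the other hand the sandwich is optimal on this scale, since all the
other decomposable spectra with level repulsion together do not improve its
exponent. The spacing test can be misled by a decomposable system, but only if
an amount of tuning equivalent to fixing the whole spectrum of one part is
allowed.

Three questions are not settled here. The theorem does not distinguish between
Cox laws, whose weights differ on finer scales. For a general $\mu$ the
rate~\eqref{isp} is a variational formula, which we have evaluated only in the
cases above. For circular $\beta$-ensembles our two bounds are shown to match
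only where the rate equals one.

\end{document}
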